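# Topological Metastability and Superpolynomial Relaxation of O(N) Models in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that lattice $O(N)$ models with $N\ge2$ relax in polynomial time at every fixed temperature, whatever the boundary condition. We disprove this for all $d\ge3$ and all $N\ge2$. For the XY model on the torus of side $L$, the transition between winding sectors takes time $\exp(\Theta(L^{d-2}\log L))$, and the relaxation time is at least of this order. This holds at all but countably many temperatures of the ordered phase, and our constants in the exponent are asymptotically equal at low temperature. For $N\ge3$ and low temperature, we find boundary conditions on a box for which the relaxation time is at least $\exp(cL^{d-2})$. The proof for the XY model carries the floor-and-pillar analysis of Kim and Seo over to continuous spins at fixed temperature.

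## 1. Introduction

A spin system with a broken discrete symmetry relaxes slowly, because moving from one phase to another requires a domain wall. A continuous symmetry removes this obstacle, since the magnetization can turn gradually. This article asks whether slow relaxation then disappears.

#### Models with continuous symmetry

For the mean-field $O(N)$ model with $N\ge2$, the relaxation time is at most linear in the volume [3]. Caputo, Ott and Shapira [5, Section 1] conjecture the same bound $O(L^d)$ on a lattice of side $L$, for all $d\ge2$ and $N\ge2$, every fixed temperature and every boundary condition. They point out that even a polynomial bound is a well-known open problem.

A possible obstruction is the winding of XY spins around a torus. Physically this is a persistent current, which should decay through vortex rings [15]. Metastability of the winding number was proved for the one-dimensional chain as $\beta\to\infty$ [5, 6], but there the relaxation time is bounded at fixed $\beta$. Barriers between homotopy classes are also known for deterministic energy functionals [2, 22]. At fixed temperature, topological bottlenecks have been found in $\mathbb Z_2$ gauge theories [16, 21], whose variables are discrete. We know of no earlier superpolynomial lower bound for the $O(N)$ model with $N\ge2$ at fixed temperature.

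#### Main achievement

We show that **the conjecture fails, even in its polynomial form, for every $d\ge3$ and $N\ge2$**. For $N=2$ it fails under periodic boundary conditions, and we determine the order of the exponent of the transition time. For $N\ge3$ it fails under suitable fixed boundary conditions.

#### Floors and pillars at fixed temperature

Kim and Seo [13] study zero-field Ising and Potts models on a fixed three-dimensional lattice as $\beta\to\infty$. Their key device is to split the lattice into two-dimensional *floors* and one-dimensional *pillars*. For the lower bound on the barrier, they stop a path halfway and compare what the pillars and the floors must cost. For the upper bound, they run a two-dimensional canonical path in one floor after another. Following [17], they also apply that path to an arbitrary configuration.

We follow this scheme. Here each pillar carries a winding number, and a floor joining pillars with different winding numbers must contain a vortex.

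The new difficulty is that thermal fluctuations have energy of order $L^d$, far above the barrier. We remove them by averaging the spins over a radius proportional to the distance from a sparse random set of defects. The averaged field retains the winding numbers of almost all pillars, but has only $O(L^{d-2})$ effective degrees of freedom. Gaussian domination [8] then turns its energy barrier into a probability estimate.

## 2. Main Results

### 2.1. Models

Fix $d\ge3$, $N\ge2$ and $\beta>0$. For even $L$, let $\Lambda=(\mathbb Z/L\mathbb Z)^d$. For an edge $e=(x,y)$ with $y=x+e_j$, write $\nabla_ef=f_y-f_x$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2$ of the edges. The Hamiltonian and the Gibbs measure on $(\mathbb S^{N-1})^\Lambda$ are
$$H(S)=\tfrac12\|\nabla S\|^2=\sum_{e=(x,y)}(1-S_x\cdot S_y),\qquad \mu(dS)\propto e^{-\beta H(S)}dS .$$
We write $S_B$ for the average of $S$ over $B\subseteq\Lambda$. For $N=2$ (the XY model) we write $S_x=e^{i\theta_x}$.

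All results hold for each of the following reversible processes $S(t)$.

- The *Langevin dynamics* has Dirichlet form $\mathcal D(f)=\beta^{-1}\sum_x\mu(|D_xf|^2)$, where $D_x$ is the spherical gradient in $S_x$.
- In the *Metropolis dynamics*, each site proposes a uniform spin at rate one. The proposal is accepted with probability $e^{-\beta[\Delta H]_+}$. We again write $\mathcal D$ for the Dirichlet form.

The relaxation time is $T_{\rm rel}=\sup_f\operatorname{Var}_\mu(f)/\mathcal D(f)$. Constants $c,C>0$ never depend on $L$, and $L$ is always large.

#### Magnetization

For $N=2$, let $\mathfrak m=\mathfrak m(\beta)$ and $m^*(\beta)$ be the infimum and the supremum of $|\nu(S_0)|$ over ergodic translation-invariant Gibbs measures $\nu$ on $\mathbb Z^d$. Thus $m^*$ is the spontaneous magnetization, which is positive for $\beta>\beta_c$. Put
$$G_d=\int_{[-\pi,\pi]^d}\frac{1}{2\sum_j(1-\cos p_j)}\,\frac{dp}{(2\pi)^d}.$$

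**Proposition 2.1.**
1. We have $\mathfrak m(\beta)=m^*(\beta)$ for all but countably many $\beta$.
2. We have $\mathfrak m(\beta)^2\ge1-2G_d/\beta$ for all $\beta$.

Part (1) is due to Fröhlich and Pfister [7]. They prove that, wherever the free energy is differentiable in $\beta$, all ergodic translation-invariant Gibbs measures are rotations of one another. Part (2) is a form of the infrared bound of [8], and we derive it in Section 4.

#### Winding sectors

Let $\mathbb T_L=(\mathbb R/L\mathbb Z)^d$ and $Q=[-\frac12,\frac12]^d$. Let $\bar S$ be the multilinear interpolation of $S$, and define
$$u_r(x)=\int_Q\bar S(x+rz)\,dz,\qquad R=\lceil(\log L)^4\rceil .$$
A *$j$-pillar* is a circle in $\mathbb T_L$ parallel to the $j$-th axis.

Let $N=2$. If $u_R$ has no zero, it has the same winding number $k_j$ on all $j$-pillars. For $k\in\mathbb Z^d$, the *sector* $\mathcal W_k$ consists of the configurations for which $u_R$ has no zero and has winding numbers $k_1,\dots,k_d$. We put
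$$\mathcal W_k^*=\{S\in\mathcal W_k:\min|u_R|\ge L^{-1/2}\},\qquad\mu_k=\mu(\,\cdot\mid\mathcal W_k^*).$$
The *transition time* $\tau_k$ is the hitting time of $\bigcup_{k'\ne k}\mathcal W_{k'}$.

### 2.2. Main results: periodic boundary conditions

The role of the energy barrier is played by
$$\Gamma=2\pi L^{d-2}\log L .$$

**Theorem 2.2 (Relaxation time).** *Let $N=2$ and $\mathfrak m(\beta)>0$. Then*
$$\liminf_{L\to\infty}\Gamma^{-1}\log T_{\rm rel}\ge\beta\,\mathfrak m^2 .$$

**Theorem 2.3 (Transition time).** *Let $N=2$ and $\mathfrak m(\beta)>0$. For all $k\in\mathbb Z^d$ and $\varepsilon>0$,*
$$\lim_{L\to\infty}\mathbb P_{\mu_k}\big[e^{(\beta\mathfrak m^2-\varepsilon)\Gamma}\le\tau_k\le e^{(\beta+\varepsilon)\Gamma}\big]=1 .$$

**Remark 2.4.** By Proposition 2.1, the hypothesis holds for all but countably many $\beta>\beta_c$, and for every $\beta>2G_d$. In three dimensions $2G_3\approx0.505$. Moreover $\beta\mathfrak m^2\ge\beta-2G_d$, so the two constants in Theorem 2.3 differ by at most $2G_d$, however large $\beta$ is.

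### 2.3. Main results: fixed boundary conditions

Let $T^\xi_{\rm rel}(n)$ be the relaxation time in $\{1,\dots,n\}^d$ when the spins outside are frozen to $\xi$.

**Theorem 2.5.** *Let $N\ge3$. There are $\beta_0,c>0$, depending only on $d$ and $N$, with the following property. For $\beta\ge\beta_0$ and all large $n$, some boundary condition $\xi$ satisfies $T^\xi_{\rm rel}(n)\ge\exp(c\beta n^{d-2})$.*

**Remark 2.6.** We prove no upper bound on the relaxation time, and we do not identify the exact constant in Theorem 2.3 at fixed $\beta$. Our results leave the conjecture open for $d=2$ and for free boundary conditions.

## 3. Outline of the Proof

In Sections 3, 5, 6 and 7 we assume $N=2$ and $\mathfrak m>0$. We first reduce Theorems 2.2 and 2.3 to three estimates, which are proved in Sections 5, 6 and 7 respectively. Theorem 2.5 is proved in Section 8.

### 3.1. Three estimates

**Proposition 3.1 (Canonical path).** *There are angle configurations $\varphi_0,\dots,\varphi_M$, with $M\le CL^{d+2}$, such that $\varphi_0=0$, $\varphi_M(x)=\pi+2\pi x_1/L$, and consecutive ones differ at no more than one site. For each $\varepsilon>0$ they satisfy*
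$$\mu\big[\max_iH(\theta+\varphi_i)>H(\theta)+(1+\varepsilon)\Gamma\big]\le e^{-c_\varepsilon\Gamma}.$$

**Proposition 3.2 (Mass of sectors).** *For each $k$, we have $\mu(\mathcal W_k^*)\ge e^{-C_kL^{d-2}}=e^{-o(\Gamma)}$.*

Let $\mathcal V_k$ be the set of configurations such that, for every $j$, more than half of the $j$-pillars contain no zero of $u_R$ and have winding number $k_j$. This set contains $\mathcal W_k$ and is disjoint from every other sector.

**Proposition 3.3 (Gateway).** *For each $\varepsilon>0$, there is a set $\mathcal G$ with $\mu(\mathcal G)\le e^{-(\beta\mathfrak m^2-\varepsilon)\Gamma}$ and the following property. If $S\in\mathcal V_k\setminus\mathcal G$ and $\sup|u_R[S']-u_R[S]|\le\mathfrak m/2$, then $S'\in\mathcal V_k$.*

### 3.2. Proof of Theorems 2.2 and 2.3

The passage from such estimates to the dynamics is standard; compare [6].

*Lower bounds.* We claim that
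$$\mathbb P_\mu\big[S(0)\in\mathcal V_k,\ S(t)\notin\mathcal V_k\text{ for some }t\le T\big]\le(1+TL^d)\big(\mu(\mathcal G)+e^{-cL^d}\big).\tag{3.1}$$
A Metropolis update changes $u_R$ by at most $2R^{-d}$. Hence an exit from $\mathcal V_k$ requires a proposal made from $\mathcal G$. The expected number of these up to time $T$ is $TL^d\mu(\mathcal G)$.

For the Langevin dynamics, put $t_i=iL^{-d}$. Each angle has bounded drift. So the probability that some angle moves by more than $\mathfrak m/2$ during $[t_i,t_{i+1}]$ is at most $e^{-cL^d}$. If this never happens, and $S(t_i)\notin\mathcal G$ for all $t_i\le T$, then the process stays in $\mathcal V_k$ by induction. This proves (3.1).

Dividing (3.1) by $\mu(\mathcal W_k^*)$ gives the lower bound of Theorem 2.3. Next, the spectral theorem gives
$$\mathbb P_\mu[S(0)\in\mathcal V_0,\ S(1)\notin\mathcal V_0]\ge(1-e^{-1/T_{\rm rel}})\,\mu(\mathcal V_0)\,\mu(\mathcal V_0^c).$$
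Since $\mu(\mathcal V_0)\mu(\mathcal V_0^c)\ge\mu(\mathcal W_0)\mu(\mathcal W_{e_1})=e^{-o(\Gamma)}$, Theorem 2.2 follows from (3.1) with $T=1$.

*Upper bound.* If $\varphi(x)=\text{const}+2\pi k'\cdot x/L$, then
$$\sup\big|u_R[\theta+\varphi]-e^{i\varphi}u_R[\theta]\big|\le C|k'|R/L .\tag{3.2}$$
Hence $\theta\mapsto\theta+\varphi_M$ maps $\mathcal W_k^*$ into the closed set
$$\mathcal C=\{S\in\mathcal W_{k+e_1}:\min|u_R|\ge\tfrac12L^{-1/2}\}.$$
Let $h(\theta)$ be the probability that the process started at $\theta$ avoids $\mathcal C$ during $[0,T]$. Then $h=0$ on $\mathcal C$. The spectral theorem for the process killed on $\mathcal C$ gives $\mathcal D(h)\le\sup_{\lambda\ge0}\lambda e^{-2\lambda T}\le1/T$.

The conditional density of one angle given the others is bounded above and below. Together with the Poincaré inequality on the circle in the Langevin case, this gives
$$\mu\big[(h(\theta+s\mathbf 1_x)-h(\theta))^2\big]\le C\mathcal D(h)\quad\text{for all }x,s.$$
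For $\theta\in\mathcal W_k^*$, the Cauchy–Schwarz inequality gives
$$h(\theta)^2\le M\sum_i\big(h(\theta+\varphi_{i+1})-h(\theta+\varphi_i)\big)^2 .$$
Outside the event in Proposition 3.1, the density of $\mu$ at $\theta$ is at most $e^{\beta(1+\varepsilon)\Gamma}$ times its density at $\theta+\varphi_i$. Changing variables in each term yields
$$\mu(h^2\mathbf 1_{\mathcal W_k^*})\le e^{-c_\varepsilon\Gamma}+CM^2e^{\beta(1+\varepsilon)\Gamma}/T .$$
For $T=e^{\beta(1+2\varepsilon)\Gamma}$, Proposition 3.2 now gives $\mathbb P_{\mu_k}[\tau_k>T]\le\mu_k(h)\to0$. ∎

## 4. Equilibrium Estimates

### 4.1. Gaussian bounds

In this subsection $N\ge2$ is arbitrary. Gaussian domination [8] states that
$$\mu\big(e^{\langle g,\nabla S\rangle}\big)\le e^{\|g\|^2/(2\beta)}\tag{4.1}$$
for every $\mathbb R^N$-valued function $g$ on the edges.

Let $\Phi$ be the real Gaussian field on $\Lambda$ with sum zero and density proportional to $e^{-\|\nabla\Phi\|^2/2}$. Then $\nabla\Phi$ is a standard Gaussian vector in the space of gradients, and $\mathbb E\Phi_0^2\to G_d$. For a quadratic form $q$ on $\mathbb R^\Lambda$, write $q(S)=\sum_{i=1}^Nq(S^i)$.

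**Lemma 4.1.** *Suppose that $0\le q(f)\le a\|\nabla f\|^2$ for all $f$, and that $\mathbb Eq(\Phi)\le b$. For $0\le 2ta<\beta$ and $0<\varepsilon<1$,*
$$\mu(e^{tq(S)})\le\exp\frac{Ntb}{\beta-2ta},\qquad\mu[q(S)\ge s]\le\exp\Big(-\frac{(1-\varepsilon)\beta s}{2a}+\frac{Nb}{2\varepsilon a}\Big).$$

*Proof.* Write $q(f)=\sum_ja_j\langle g_j,\nabla f\rangle^2$ with orthonormal gradients $g_j$. Then $0\le a_j\le a$ and $\sum_ja_j\le b$. With independent standard Gaussians $Z_{ij}$,
$$e^{tq(S)}=\mathbb E\exp\sum_{i,j}\sqrt{2ta_j}\,Z_{ij}\langle g_j,\nabla S^i\rangle .$$
By (4.1), $\mu(e^{tq(S)})\le\prod_j(1-2ta_j/\beta)^{-N/2}$. The first bound follows from $-\log(1-x)\le x/(1-x)$. For the second, take $t=(1-\varepsilon)\beta/(2a)$. ∎

The next lemma is a form of the diamagnetic inequality.

**Lemma 4.2.** *Fix $i\ne j$, and let $J_e=S^i_xS^j_y-S^j_xS^i_y$ for $e=(x,y)$. Then $\mu(e^{\langle g,J\rangle})\le e^{\|g\|^2/(2\beta)}$ for every real $g$.*

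*Proof.* Condition on all spin coordinates other than $i$ and $j$. The angles in the $(i,j)$-plane then form an XY model with couplings $\beta\rho_e$, where $\rho_e\in[0,1]$, and $J_e=\rho_e\sin\nabla_e\theta$. For suitable $\alpha_e$,
$$\beta\cos t+g_e\sin t=(\beta^2+g_e^2)^{1/2}\cos(t-\alpha_e).$$
For $K\ge0$ the Fourier coefficients of $e^{K\cos t}$ are nonnegative. So replacing every $\alpha_e$ by $0$ can only increase the partition function. Finally, $(\beta^2+g_e^2)^{1/2}-\beta\le g_e^2/(2\beta)$. ∎

For $N=2$ we have $H(\theta+\varphi)-H(\theta)\le H(\varphi)+\langle\sin\nabla\varphi,J\rangle$ and $\|\sin\nabla\varphi\|^2\le2H(\varphi)$. Hence, for $s>0$,
$$\mu\big[H(\theta+\varphi)-H(\theta)\ge H(\varphi)+s\big]\le e^{-\beta s^2/(4H(\varphi))}.\tag{4.2}$$

### 4.2. Local order

Let $N=2$. For an integer $K$, let $\sigma_y=\sigma_y[S]$ be the average of $S$ over $y+\{0,\dots,K-1\}^d$. For a lattice cube $B$ of side $n$, let $Y_B$ be the sum of $|\sigma_y|^2$ over those $y$ whose $K$-cube lies in $B$.

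We use the following standard facts [9, Chapters 14–16]. With free boundary conditions on $B$, the limit
$$\psi(t)=\lim_{n\to\infty}n^{-d}\log\mu_B^{\rm free}(e^{-tY_B})$$
exists, and periodic boundary conditions give the same limit. Its right derivative at $0$ is $-\min_\nu\nu(|\sigma_0|^2)$, the minimum being over translation-invariant Gibbs measures. The ergodic components of such a measure are again Gibbs measures. Jensen's inequality therefore gives $\psi'(0+)\le-\mathfrak m^2$.

*Proof of Proposition 2.1(2).* Apply Lemma 4.1 to $q(f)=\sum_y(f_y^2-\sigma_y[f]^2)$, with $a=CK^2$ and $b=L^d\,\mathbb E\Phi_0^2$. This gives $\psi(t)\le-t+2tG_d/(\beta-2ta)$ for small $t>0$. Hence $\nu(|\sigma_0|^2)\ge1-2G_d/\beta$ for every $\nu$ as above. For ergodic $\nu$, let $K\to\infty$ and use the ergodic theorem. ∎

**Lemma 4.3.** *Let $0<m_1<\mathfrak m$. There are $c,n_0>0$ such that, for $n_0\le n\le L$ and disjoint lattice cubes $B_1,\dots,B_p$ of side $n$,*
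$$\mu\big[|S_{B_i}|\le m_1\text{ for all }i\big]\le2e^{-cpn^{d-2}}.$$

*Proof.* Put $\eta=(\mathfrak m^2-m_1^2)/4$. Since $d\ge3$, the Fourier representation of $\Phi$ and dominated convergence give $\lim_K\lim_L\mathbb E\,\sigma_0[\Phi]^2=0$. Fix $K$ such that $\mathbb E\,\sigma_0[\Phi]^2\le\beta\eta/16$ for large $L$. Then fix $t>0$ with $\psi(t)<-t(\mathfrak m^2-\eta)$.

Given the spins outside $B_i$, the law of the spins in $B_i$ has density at most $e^{Cn^{d-1}}$ with respect to $\mu^{\rm free}_{B_i}$. For large $n$, the conditional expectation of $e^{-tY_{B_i}}$ is thus at most $e^{-t(\mathfrak m^2-\eta)n^d}$. Conditioning successively, we get
$$\mu\Big[\sum_iY_{B_i}\le(\mathfrak m^2-2\eta)pn^d\Big]\le e^{-t\eta pn^d}.\tag{4.3}$$

Let $\sigma_{B_i}$ be the average of $\sigma$ over $B_i$, and put
$$q(S)=\sum_i\sum_{y\in B_i}|\sigma_y-\sigma_{B_i}|^2 .$$
Suppose that the event of the lemma occurs and the event in (4.3) does not. Since $|\sigma_{B_i}-S_{B_i}|\le CK/n$, we then have
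$$q(S)\ge(\mathfrak m^2-2\eta-m_1^2-CK/n)\,pn^d\ge\eta pn^d .$$
By the Poincaré inequality in a cube and $\|\nabla\sigma[f]\|\le\|\nabla f\|$, Lemma 4.1 applies with $a=Cn^2$ and $b=pn^d\beta\eta/16$. Taking $\varepsilon=\frac12$ gives $\mu[q(S)\ge\eta pn^d]\le\exp(-\beta\eta pn^d/(8a))$. ∎

## 5. Canonical Paths

### 5.1. Two-dimensional path

We first construct a path on $(\mathbb Z/L\mathbb Z)^2$ from $0$ to $\pi+2\pi x_1/L$ whose energy is at most $2\pi\log L+C$. Along it, a vortex and an antivortex separate and meet again on the opposite side of the torus.

Let $\alpha(z)=\arg(1-e^{2\pi iz/L})$. On the strip $|\operatorname{Re}z|\le3L/4$, the logarithmic derivative of $1-e^{2\pi iz/L}$ is $1/z+O(1/L)$. Hence, for $|\operatorname{Re}z|\le L/2$, $|z|\ge4$ and $|\zeta|\le3$,
$$\alpha(z+\zeta)-\alpha(z)=\operatorname{Im}(\zeta/z)+O(|z|^{-2}+L^{-1})\pmod{2\pi}.\tag{5.1}$$
Take $x_1,x_2\in[-L/2,L/2)$. For half-integers $t$ with $|t|\le L^2+\frac12$, put
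$$\chi_t(x)=\alpha(z),\qquad z=x_1+i(|x_2|-t).$$
Note that $|z|\ge\frac12$. We pass from $\chi_t$ to $\chi_{t+1}$ one site at a time, completing the rows $\{x_2=\text{const}\}$ in order.

Consider an intermediate configuration, and assign to $x$ the energy of its edges to $x+e_1$ and $x+e_2$. Suppose that either all or none of these three sites have been updated. By (5.1), the two angle differences are $\operatorname{Im}(1/z)$ and $\pm\operatorname{Im}(i/z)$, up to the stated error. The energy at $x$ is therefore at most
$$\tfrac12|z|^{-2}+C\big(|z|^{-3}+L^{-1}|z|^{-1}+L^{-2}\big).$$
This bound is trivially valid also for $|z|<4$. Each value of $z$ comes from at most two sites, and each site with $|z|>L$ contributes $O(L^{-2})$. So these terms sum to at most $2\pi\log L+C$.

The remaining sites lie in at most three rows. Each has energy $O(|z|^{-2}+L^{-2})$, so together they contribute $O(1)$.

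At the two extreme values of $t$, the function $\chi_t$ is uniformly within $O(e^{-L})$ of $0$ and of $\pi+2\pi x_1/L$, respectively. We join it to these endpoints site by site, at energy $O(1)$. The whole path has $O(L^4)$ steps.

### 5.2. Proof of Proposition 3.1

Split $\Lambda$ into the $L^{d-2}$ floors on which $x_3,\dots,x_d$ are constant. Carry out each step of the two-dimensional path in all floors, one after another, before taking the next step. This gives $M\le CL^{d+2}$.

At any time, the floors agree except at one value of $(x_1,x_2)$. The edges between floors therefore have total energy at most $2(d-2)L^{d-2}$. Hence $H(\varphi_i)\le\Gamma+CL^{d-2}$ for all $i$. Now apply (4.2) with $s=\varepsilon\Gamma/2$, and take a union bound over $i$. ∎

## 6. Typical Configurations

Fix $m\in(\mathfrak m/2,\mathfrak m)$ and $\delta\in(0,1/(3d))$. Put $n_L=(L/R)^{d-2}(\log L)^3$. Our choice of $R$ gives
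$$n_L\log L\le L^{d-2}.\tag{6.1}$$
Let $\mathfrak X$ be the family of nonempty sets $X\subseteq\Lambda$ with $|X|\le n_L$.

### 6.1. Defect sets

**Definition 6.1.** A set $X\in\mathfrak X$ is a *defect set* of $S$ if $|u_r(x)|\ge m$ whenever $R\le r\le L$ and $\operatorname{dist}(x,X)>3dr$. A configuration is *typical* if it has a defect set.

**Lemma 6.2.**
1. *The probability that $S$ is not typical is at most $\exp(-cL^{d-2}(\log L)^2)$.*
2. *With probability $1-o(1)$, we have $|u_r(x)|\ge m$ for all $x$ and all $r\in[R,L]$.*

*Proof.* Fix $m_1\in(m,\mathfrak m)$, and call a lattice cube $B$ *bad* if $|S_B|\le m_1$. For a small constant $\eta>0$, consider the $O(\log L)$ side lengths $\ell_j=\lfloor(1+\eta)^jR\rfloor\le L$, $j\ge0$.

Given $x$ and $r$, take the largest $\ell_j\le r$, and a lattice cube $B$ of side $\ell_j$ whose centre is within $\sqrt d$ of $x$. Then $|u_r(x)-S_B|\le C_d(\eta+1/R)$. We choose $\eta$ so small that $|u_r(x)|<m$ forces $B$ to be bad. Part (2) now follows from Lemma 4.3 with $p=1$ and a union bound.

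For part (1), put $p_j=\lceil(L/\ell_j)^{d-2}(\log L)^2\rceil$. By Lemma 4.3, the probability that there are $p_j$ disjoint bad cubes of side $\ell_j$ is at most
$$2L^{dp_j}e^{-cp_j\ell_j^{d-2}}\le2\exp\big(-\tfrac c2L^{d-2}(\log L)^2\big).$$
Suppose that this happens for no $j$. For each $j$, choose a maximal disjoint family of bad cubes of side $\ell_j$. Let $X$ consist of the origin and one corner of every chosen cube. Then $|X|\le1+\sum_jp_j\le n_L$.

If $|u_r(x)|<m$, the cube $B$ above meets a chosen cube of the same side. Hence $\operatorname{dist}(x,X)\le3dr$. ∎

*Proof of Proposition 3.2.* On the event of Lemma 6.2(2), the family $(u_r)_{R\le r\le L}$ is a homotopy without zeros from $u_R$ to the constant function $u_L$. Thus $S\in\mathcal W_0^*$.

For $k\ne0$, put $\varphi(x)=2\pi k\cdot x/L$, so that $H(\varphi)$ has order $L^{d-2}$. By (4.2), with probability at least $\frac12$ the preceding event occurs and $H(\theta+\varphi)\le H(\theta)+2H(\varphi)$. By (3.2), the shift of this set by $\varphi$ lies in $\mathcal W_k^*$. Its measure is at least $\frac12e^{-2\beta H(\varphi)}$. ∎

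### 6.2. Averaging away from defects

We now average over a variable radius, a device familiar from the theory of harmonic maps [20]. For $X\in\mathfrak X$, define
$$r_X(x)=\max\{R,\delta\operatorname{dist}(x,X)\},\qquad v_X(x)=u_{r_X(x)}(x),\qquad U_X=\{x:\operatorname{dist}(x,X)\le R/\delta\}.$$
The fraction of $j$-pillars meeting $U_X$ is at most $\varepsilon_L:=n_L(2R/(\delta L))^{d-1}$, which tends to $0$.

If $X$ is a defect set and $x\notin U_X$, then $|u_r(x)|\ge m$ for all $r\in[R,r_X(x)]$. Interpolating between the radii $R$ and $r_X(x)$ gives the following fact.

**(W)** *If $X$ is a defect set, then $|u_R|\ge m$ and $|v_X|\ge m$ outside $U_X$. On each pillar that misses $U_X$, the two functions have the same winding number.*

Write $E(v)=\frac12\int|\nabla v|^2$, the integral being over the domain of $v$.

**Lemma 6.3.** *For all $s>0$,*
$$\mu\big[\max_{X\in\mathfrak X}E(v_X)\ge s\big]\le\exp\big(-(1-C_d\delta)\beta s+C_\delta L^{d-2}\big),$$
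*where $C_d$ depends only on $d$.*

*Proof.* Fix $X$, and let $v$ be the function $v_X$ built from a real field $f$ in place of $S$. We apply Lemma 4.1 to $q(f)=\int|\nabla v|^2$. For almost every $x$,
$$\partial_jv(x)=\int_Q\big(e_j+z\,\partial_jr_X(x)\big)\cdot\nabla\bar f\big(x+r_X(x)z\big)\,dz .\tag{6.2}$$

At each point, $\partial_j\bar f$ is a convex combination of the differences of $f$ along nearby edges in direction $j$. The weight of each edge has integral one. Hence $\int|\nabla\bar f|^2\le\|\nabla f\|^2$.

Since $r_X$ is $\delta$-Lipschitz, for each $z\in Q$ the map $x\mapsto x+r_X(x)z$ is a bi-Lipschitz bijection of $\mathbb T_L$. Its Jacobian is at least $1-\delta\sqrt d$. Jensen's inequality in (6.2), followed by this change of variables, shows that we may take $a=1+C_d\delta$.

Next, (6.2) has the form $\langle g,\nabla f\rangle$, where $g$ is supported on $O(r_X(x)^d)$ edges and has size $O(r_X(x)^{-d})$. Its variance for $f=\Phi$ is therefore $O(r_X(x)^{-d})$. By (6.1),
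$$\mathbb Eq(\Phi)\le C\sum_{y\in X}\int_{\mathbb T_L}\max\{R,\delta|x-y|\}^{-d}dx\le C_\delta n_L\log L\le C_\delta L^{d-2}.$$
Apply Lemma 4.1 with $\varepsilon=\delta$. A union bound completes the proof, because $|\mathfrak X|\le L^{dn_L}\le e^{dL^{d-2}}$. ∎

## 7. Energy Barrier between Sectors

### 7.1. Energy of a floor

Write $\mathbb T=\mathbb R/\mathbb Z$. The next lemma uses the ball construction of Jerrard [11] and Sandier [18].

**Lemma 7.1.** *Let $v:\mathbb T\times[0,h]\to\mathbb C$ be Lipschitz, with $|v|\ge1$ outside $p$ closed discs of radius $\rho$. Suppose that $p\rho\le s<\frac14$ and that the centres are farther than $2s$ from the two boundary circles. If the winding numbers on these circles differ, then $E(v)\ge\pi\log(s/(p\rho))$.*

*Proof.* Whenever two discs meet, replace them by a disc containing both, whose radius is the sum of their radii. When all discs are disjoint, dilate them about their centres by a common factor until two of them touch. Repeat until the sum of the radii is $s$. Every disc contains an original centre and has radius at most $s$, so it stays embedded in the cylinder.

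During a dilation, the degrees of $v$ around the discs add up, up to sign, to the difference of the two winding numbers. So one of these degrees is nonzero. On a circle of radius $r$ with nonzero degree and $|v|\ge1$, the Cauchy–Schwarz inequality gives $\frac12\oint|\nabla v|^2\ge\pi/r$.

A dilation by $\lambda$ thus sweeps out an annulus of energy at least $\pi\log\lambda$. The annuli of different dilations are disjoint, and the product of the factors is $s/(p\rho)$. ∎

### 7.2. From floors to the torus

The following proposition is related to the Ginzburg–Landau lower bounds of [1, 12]. We give a direct proof.

**Proposition 7.2.** *The following holds for large $L$. Let $X\in\mathfrak X$, and let $v:\mathbb T_L\to\mathbb C$ be Lipschitz with $|v|\ge m$ outside $U_X$. Consider the $j$-pillars that miss $U_X$ and have a given winding number. If their fraction is within $\varepsilon_L$ of $\frac12$, then $E(v)\ge(1-\delta)m^2\Gamma$.*

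*Proof.* Take $j=1$. Divide $v$ by $m$ and rescale the torus to $\mathbb T\times\mathbb T^{d-1}$. We must then show that $E(v)\ge(1-\delta)2\pi\log L$, so we may assume $E(v)\le2\pi\log L$.

The set $U_X$ becomes a union $U$ of at most $n_L$ balls of radius $\rho=R/(\delta L)$, and $n_L\rho^{d-2}=\delta^{2-d}(\log L)^3$. Let $A\subseteq\mathbb T^{d-1}$ be the set of base points of the pillars in the statement. Fix $\gamma\in(0,\frac14)$ and put
$$\omega(y)=\frac1{2\pi(1-3\gamma)\log L}\int_{\mathbb T}|\nabla v(t,y)|^2dt .$$
Then $\int\omega\le8$. All errors $o(1)$ below are uniform in $X$ and $v$.

*Step 1: floors.* Let $\xi\in\mathbb R^{d-1}$ be a unit vector and let $0<h\le\frac14$. We claim that
$$|\mathbf 1_A(y+h\xi)-\mathbf 1_A(y)|\le\int_0^h\omega(y+t\xi)\,dt\tag{7.1}$$
for all $y$ outside a set of measure $o(1)$, uniformly in $\xi$ and $h$.

Consider the floor $F_y=\mathbb T\times\{y+t\xi:0\le t\le h\}$, and put $s=L^{-\gamma}$. Discard $y$ in either of the following cases:

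- the floor $F_y$ meets more than $L^\gamma$ balls;
- the pillar over $y+t\xi$ meets $U$ for some $t$ with $|t|\le2s$ or $|t-h|\le2s$.

The translates of a segment of length $\ell$ that meet the projection of a given ball have measure at most $C\rho^{d-2}(\ell+\rho)$. By Markov's inequality and a union bound, the discarded set has measure at most $Cn_L\rho^{d-2}L^{-\gamma}=o(1)$.

Take a remaining $y$ for which the left side of (7.1) is $1$. Both end pillars of $F_y$ miss $U$, so their winding numbers differ. The set $U\cap F_y$ is covered by at most $L^\gamma$ discs of radius $\rho$, centred farther than $2s$ from the ends. By Lemma 7.1, the energy of $v$ on $F_y$ is at least
$$\pi\log(L^{-2\gamma}/\rho)\ge\pi(1-3\gamma)\log L .$$
This gives (7.1) for almost every such $y$.

*Step 2: smoothing.* Fix $\eta\in(0,\frac14)$ and a smooth probability density $\kappa$ supported in the ball of radius $\eta$. Put $f=\kappa*\mathbf 1_A$. Integrating (7.1) gives
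$$\|f-\mathbf 1_A\|_{L^1}\le8\eta+o(1).\tag{7.2}$$
Convolving (7.1) with $\kappa$ gives, for every $y$,
$$|f(y+h\xi)-f(y)|\le\int_0^h(\kappa*\omega)(y+t\xi)\,dt+o(1).$$
Both $\nabla f$ and $\kappa*\omega$ are Lipschitz, with a constant $C_\kappa$ independent of $L$. Taking $\xi$ parallel to $\nabla f(y)$, we obtain $|\nabla f|\le\kappa*\omega+C_\kappa h+o(1)/h$. Since $h$ is arbitrary,
$$\int|\nabla f|\le\int\omega+o(1).\tag{7.3}$$

*Step 3: isoperimetry.* We use the functional form of Hadwiger's inequality [10] on $\mathbb T^{d-1}$:
$$4\iint|f(y)-f(y')|\,dy\,dy'\le\int|\nabla f| .\tag{7.4}$$
Here is a short proof, using a device from [14]. Write $y'=y+z$ with $z$ uniform on $[-\frac12,\frac12]^{d-1}$. Integrating along the segment shows that the double integral is at most $\int\mathbb E|z\cdot\nabla f(y)|\,dy$. Realize the variables $2z_i$ as the first coordinates of independent uniform points $\zeta_i\in\mathbb S^2$. For any vector $a$, the law of $\sum_ia_i\zeta_i$ is rotation invariant. Hence $\mathbb E|z\cdot a|=\frac14\mathbb E|\sum_ia_i\zeta_i|\le|a|/4$, which proves (7.4).

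Combining (7.2)–(7.4), we get
$$\int\omega\ge8|A|(1-|A|)-64\eta-o(1)=2-64\eta-o(1).$$
Since $E(v)=\pi(1-3\gamma)\log L\int\omega$, it remains to choose $\gamma$ and $\eta$ small. ∎

### 7.3. Proof of Proposition 3.3

Let $\mathcal G$ consist of the configurations that are not typical or satisfy $\max_{X\in\mathfrak X}E(v_X)\ge(1-\delta)m^2\Gamma$. By Lemmas 6.2 and 6.3, it has the required measure if $m$ is close to $\mathfrak m$ and $\delta$ is small.

Let $S\in\mathcal V_k\setminus\mathcal G$ have defect set $X$. Let $a_j$ be the fraction of $j$-pillars that miss $U_X$ and on which $u_R$ has winding number $k_j$. Since $S\in\mathcal V_k$, we have $a_j>\frac12-\varepsilon_L$. By (W) and Proposition 7.2 applied to $v_X$, we also have $|a_j-\frac12|>\varepsilon_L$. Hence $a_j>\frac12$.

On these pillars $|u_R[S]|\ge m>\mathfrak m/2$. So $u_R[S']$ has no zero there and has the same winding number. Thus $S'\in\mathcal V_k$. ∎

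## 8. Fixed Boundary Conditions

We now let $N\ge3$ and prove Theorem 2.5. We work on the torus, where Gaussian domination is available, and obtain the boundary condition by conditioning.

Let $\Omega=(0,\frac12)^d\subset\mathbb T^d$. For a smooth map $g:\mathbb T^d\to\mathbb S^{N-1}$, let $\mathcal H_g$ be the set of $v\in H^1(\mathbb T^d;\mathbb S^{N-1})$ that equal $g$ outside $\Omega$.

We shall lift homotopies to rotations. If $v_t$ is a smooth homotopy of sphere-valued maps, then the solution of
$$\dot O_t=(\dot v_tv_t^{\mathsf T}-v_t\dot v_t^{\mathsf T})O_t,\qquad O_0=I,\tag{8.1}$$
is a smooth $SO(N)$-valued field with $O_tv_0=v_t$.

### 8.1. A macroscopic double well

The folding and uniqueness arguments below are of a kind known for maps into a hemisphere; see [19].

**Lemma 8.1.** *There is a smooth $g$ with $g^N\equiv0$ such that*
$$E_0:=\min_{\mathcal H_g}E<E_1:=\min\Big\{E(v):v\in\mathcal H_g,\ \int v^N=0\Big\}.$$

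*Proof.* Both minima are attained, by weak compactness. Let $g_s$ be the unit vector in the direction of
$$\big(\cos2\pi dx_1,\ \sin2\pi dx_1,\ s\sin4\pi x_2,\ \dots,\ s\sin4\pi(N-3)x_2,\ 0\big).$$
A minimizer $v$ in $\mathcal H_{g_s}$ is a weak solution of $-\Delta v=|\nabla v|^2v$ in $\Omega$. We record three facts about it.

(a) If $\zeta\in H_0^1(\Omega)$ and $|\zeta|$ is weakly superharmonic, then $\zeta\equiv0$ or $\zeta$ has a strict constant sign. Indeed, if $\zeta\not\equiv0$, then $|\zeta|$ is locally bounded away from zero. So $\operatorname{sign}\zeta$ is locally in $H^1$ with zero gradient.

(b) Suppose that $g_s^i\equiv0$. Replacing $v^i$ by $|v^i|$ gives another minimizer, so $|v^i|$ is superharmonic. By (a), $\int v^i=0$ implies $v^i\equiv0$.

(c) Suppose that $v^N\equiv0$. Comparison with $\cos(t\zeta)v+\sin(t\zeta)e_N$ shows that
$$I(\zeta):=\int\big(|\nabla\zeta|^2-|\nabla v|^2\zeta^2\big)\ge0\quad\text{for bounded }\zeta\in H_0^1(\Omega).$$
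If $I(\zeta)=0$, then $|\zeta|$ also minimizes $I$, and so is superharmonic. By (a), the null space of $I$ is trivial or is spanned by a positive function.

First let $s=0$. We claim that every minimizer has $\int v^i\ne0$ for some $i\ge3$. Otherwise $v$ is circle-valued, by (b). It then has an $H^1$ phase on a cube slightly larger than $\Omega$ [4]. Minimality forces this phase to be linear, so $v=g_0$. Thus $|\nabla v|^2=4\pi^2d^2$ exceeds the first Dirichlet eigenvalue $4\pi^2d$ of $\Omega$. This contradicts (c).

Now suppose that the lemma fails for $g_s$, where $s>0$. By (b), some minimizer $v$ has $v^N\equiv0$. Let $w$ be obtained from $v$ by the reflection $x_2\mapsto\frac12-x_2$ and a change of sign of the coordinates $3,\dots,N$. Then $w$ is another minimizer in $\mathcal H_{g_s}$. The equation for $v$ and the identity $|w|=|v|=1$ give
$$0=2E(w)-2E(v)=\sum_iI(w^i-v^i).$$

Assume that $w\ne v$. By (c), $w-v=\zeta c$ for a positive $\zeta\in H_0^1(\Omega)$ and a nonzero $c\in\mathbb R^{N-1}\times\{0\}$. From $|w|=1$ we get $2c\cdot v=-|c|^2\zeta$ in $\Omega$. Hence $c\cdot g_s=0$ on $\partial\Omega$. This is impossible, because the first $N-1$ coordinates of $g_s$ are linearly independent on the face $x_3=0$. So $w=v$, and $\int v^i=0$ for all $i\ge3$.

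If this happened along a sequence $s\to0$, we could take a weak limit of these minimizers. The limit minimizes $E$ in $\mathcal H_{g_0}$, because (8.1) provides fields $O_s\to I$ in $C^1$ with $O_s\mathcal H_{g_0}=\mathcal H_{g_s}$. It would have $\int v^i=0$ for all $i\ge3$, contrary to the case $s=0$. ∎

### 8.2. Proof of Theorem 2.5

Put $\varepsilon=(E_1-E_0)/6$ and $L=2(n+1)$. Then $B=\{1,\dots,n\}^d$ is the set of $x\in\Lambda$ with $x/L\in\Omega$.

*Step 1: two profiles.* Take a minimizer $v$ with $v^N\ge0$, so that $\int v^N>0$. Let $P(y)=(2y,1-|y|^2)/(1+|y|^2)$ for $y\in\mathbb R^{N-1}$. Regarding $g$ as $\mathbb R^{N-1}$-valued, we have $v=P(g+\zeta)$ with $\zeta\in H_0^1(\Omega;\mathbb R^{N-1})$.

Replace $\zeta$ by a close approximation in $C_c^\infty(\Omega)$. This gives a smooth $v_+=P(g+\zeta)$ with $E(v_+)\le E_0+\varepsilon$ and $\int v_+^N>0$. Let $v_-$ be its reflection in the last coordinate.

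Apply (8.1) along $P(tg)$, and then along $P(g+t\zeta)$ or its reflection. We obtain smooth fields $O_\pm$ with $O_\pm e_N=v_\pm$ and $O_+=O_-$ outside $\Omega$.

By weak compactness, we can fix $\eta\in(0,\int v_+^N)$ such that $E(w)\ge E_1-\varepsilon$ for every $w\in H^1(\mathbb T^d;\mathbb R^N)$ satisfying
$$|w|\le1,\qquad\int|w|^2\ge1-2\eta,\qquad\int_{\Omega^c}w\cdot g\ge|\Omega^c|-2\eta,\qquad\Big|\int w^N\Big|\le\eta .\tag{8.2}$$
Define
$$\mathcal O=\Big\{L^{-d}\sum_{x\notin B}S_x\cdot g(x/L)\ge|\Omega^c|-\eta\Big\},\qquad\mathcal B=\mathcal O\cap\{|S^N_\Lambda|\le\eta\}.$$
The event $\mathcal O$ depends only on the spins outside $B$.

*Step 2: the bottleneck.* For a small constant $\lambda>0$, let $w(x)=u_{\lambda L}(Lx)$. On $\mathcal B$, the function $w$ satisfies every condition in (8.2) except possibly the second. Hence
$$\mathcal B\subseteq\{q_1\ge2(E_1-\varepsilon)L^{d-2}\}\cup\{q_2\ge2\eta L^d\},$$
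where
$$q_1(S)=\int_{\mathbb T_L}|\nabla u_{\lambda L}|^2,\qquad q_2(S)=\sum_x|S_x|^2-\int_{\mathbb T_L}|u_{\lambda L}|^2 .$$

As in the proof of Lemma 6.3, Lemma 4.1 applies to $q_1$ with $a=1$ and $b=C_d\lambda^{-d}$. The form $q_2$ is the integral over $x$ of the variance of $S$ under the weights defining $u_{\lambda L}(x)$. By the Poincaré inequality, Lemma 4.1 applies to it with $a=C_d\lambda^2L^2$ and $b=C_dL^d$. For large $\beta$ and small $\lambda$, we conclude that
$$\mu(\mathcal B)\le e^{-\beta(E_1-2\varepsilon)L^{d-2}}.\tag{8.3}$$

*Step 3: the wells.* For a small constant $\eta_1>0$, let $\mathcal A=\{L^{-d}\sum_x|S_x-e_N|^2\le\eta_1^2\}$. Letting $t\to0$ in Lemma 4.1 gives
$$\mu\Big(L^{-d}\sum_x|S_x-S_\Lambda|^2\Big)\le N\,\mathbb E\Phi_0^2/\beta .$$
By Markov's inequality and rotation invariance, $\mu(\mathcal A)$ is bounded away from zero once $\beta$ is large in terms of $\eta_1$.

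Put $S_x^\pm=O_xS_x$, where $O_x=O_\pm(x/L)$. Let $A_e$ be the antisymmetric part of $O_x^{\mathsf T}O_y$ for $e=(x,y)$; its norm is at most $C/L$. Then
$$H(S^\pm)-H(S)=\tfrac12\sum_e(O_y-O_x)S_x\cdot(O_y-O_x)S_y-\sum_eS_x\cdot A_eS_y .$$
On $\mathcal A$, the first term is at most $(E(v_\pm)+C\eta_1+o(1))L^{d-2}$, with $C$ depending only on $O_\pm$. By Lemma 4.2, the second term is $o(L^{d-2})$ in probability.

Choose first $\eta_1$ and then $\beta_0$. For $\beta\ge\beta_0$, we obtain a set $\mathcal A'\subseteq\mathcal A$ with $\mu(\mathcal A')\ge c$ on which, for both signs,
$$S^\pm\in\mathcal O,\qquad\pm(S^\pm)^N_\Lambda\ge\eta,\qquad H(S^\pm)-H(S)\le(E_0+2\varepsilon)L^{d-2}.\tag{8.4}$$

*Step 4: conditioning.* Let $\mu^\xi$ be the law of $S$ given the spins $\xi$ outside $B$. Put $p_\pm(\xi)=\mu^\xi[\pm S_\Lambda^N\ge\eta]$ and $Z=e^{\beta(E_0+2\varepsilon)L^{d-2}}$.

The maps $S\mapsto S^\pm$ preserve the product of the uniform measures. By (8.4), the image of $\mu|_{\mathcal A'}$ under each of them has density at most $Z\,\mathbf 1_{\mathcal O}\mathbf 1\{\pm S^N_\Lambda\ge\eta\}$ with respect to $\mu$. The two images have the same marginal outside $B$, since $O_+=O_-$ there. The density of this marginal is therefore at most $Z\,\mathbf 1_{\mathcal O}\min(p_+,p_-)$. Hence
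$$\mu\big(\mathbf 1_{\mathcal O}\min(p_+,p_-)\big)\ge c/Z .$$

Let $F=\chi(S_\Lambda^N)$, where $\chi$ is smooth, equals $0$ below $-\eta/2$ and equals $1$ above $\eta/2$. Then $\operatorname{Var}_{\mu^\xi}F\ge\frac12\min(p_+,p_-)$. For either dynamics in $B$, the Dirichlet form of $F$ is at most $C\mu^\xi[|S_\Lambda^N|\le\eta]$. Integrating the Poincaré inequality for $\mu^\xi$ over $\mathcal O$ gives
$$c/Z\le C\,\mu(\mathcal B)\sup_\xi T^\xi_{\rm rel}(n).$$
By (8.3), $\sup_\xi T^\xi_{\rm rel}(n)\ge c\,e^{2\varepsilon\beta L^{d-2}}$, and the theorem follows. ∎
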